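# A short proof of the transfer theorem for graphically divergent series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dovgal and Nurligareev showed that graphically divergent series form a ring, closed under analytic functions, on which their asymptotic transfer satisfies a product rule and a chain rule. Their proof rests on Bender's theorem and on convolution estimates. We give a self-contained proof of about one page, whose only estimate follows from $(n/e)^n\le n!\le n^n$. It applies unchanged to series with marking variables. The same estimate shows that the ring is closed under substitution and inversion of its elements of the form $z+O(z^2)$, which answers a question of Dovgal and Nurligareev for such series.

## 1. Introduction

### The theorem

Fix a real number $\alpha>1$ and an integer $\beta\ge1$. Write $A_n=[z^n]A$ for the coefficients of a formal power series $A$, and put
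$$q=\alpha^\beta,\qquad W_n=q^{\binom n2}/n!.$$

A series $A\in\mathbb R[[z]]$ is *graphically divergent*, written $A\in\mathfrak G$, if for every $r\in\mathbb Z$ there are polynomials $p_m$ ($m\in\mathbb Z$, $m\le r$), only finitely many of them nonzero, such that
$$\frac{A_n}{W_n}=\sum_{m\le r}p_m(n)\,\alpha^{-mn}+o(\alpha^{-rn})\qquad(n\to\infty).\tag{1}$$
A nonzero polynomial does not tend to $0$, so the $p_m$ are unique and do not depend on $r$.

This is the class $\mathfrak G_\alpha^\beta$ of [DN, Definition 1.2]. That definition bounds each remainder by the first omitted term, which follows from (1) whenever this term is not identically zero. As in [DN, Lemma 3.9], some or all of the $p_m$ may vanish.

Expand $p_m(n)=\sum_\ell p_{m,\ell}\,n^{\underline\ell}$ in the falling factorials $n^{\underline\ell}=n(n-1)\cdots(n-\ell+1)$. The *asymptotic transfer* of $A$ is
$$QA=\sum_{m,\ell}p_{m,\ell}\,\alpha^{-\binom m2/\beta}z^mw^\ell\ \in\ \mathbb R[w]((z)).$$
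Clearly $\mathfrak G$ is a vector space containing the polynomials, and $Q$ is linear and vanishes on polynomials. Set
$$\xi=\alpha^{(\beta+1)/2}z^\beta w.$$

**Theorem 1** (Dovgal and Nurligareev [DN, Propositions 1.3 and 1.4]).

(a) *If $A\in\mathfrak G$, $A_0=0$, and $F$ is analytic at $0$, then $F(A)\in\mathfrak G$ and*
$$Q\big(F(A)\big)=F'\big(A(\xi)\big)\,QA.$$

(b) *If $A,B\in\mathfrak G$, then $AB\in\mathfrak G$ and*
$$Q(AB)=A(\xi)\,QB+B(\xi)\,QA.$$

This theorem and its version with marking variables are the main result of [DN]. The expansions given there for digraphs and 2-SAT formulae come from applying it to exact enumeration formulae.

### Previous work

To my knowledge, the proof in [DN] is the only one in the literature. It has four steps.

1. It proves the convolution bounds $\sum_{k=R}^{n-R}|A_kA_{n-k}|=O(A_{n-R})$ for sequences with a nonzero leading term. This uses log-convexity, obtained from the asymptotics of $(\log\Gamma)''$.
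2. It deduces a mixed convolution bound, and proves (b) by expanding and comparing multiple sums.
3. For (a), it invokes Bender's theorem [B] and repeats the comparison.
4. It treats marking variables by further coefficient extractions.

The proof of Bender's theorem in turn needs bounds on the coefficients of $A^k$ that are uniform in $k$. Borinsky [Bo] follows the same route for analytic functions of factorially divergent series. Recent work on related expansions [P, MN] also relies on Bender's theorem.

### What is new

The main contribution is the proof of Theorem 1 in Section 2. It uses no convolution bound, no convexity and no quoted theorem. It also needs no nonvanishing hypothesis, so the case $QA=0$ requires no separate treatment.

The key observation is that the scale in (1) is geometric. We can therefore afford to lose a factor $C^n$, provided we gain a factor $\delta^n$ with $\delta$ arbitrarily small. So the whole remainder can be bounded by its largest term times the number of compositions of $n$. This shortcut depends on the fast growth of $W_n$, and it does not reprove Bender's theorem for factorial growth.

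Two ingredients are classical. Isolating one large part goes back to Wright [W] and Bender [B]. Bounding a product of weights by comparing their $n$th roots is used to prove closure properties of Denjoy–Carleman classes; see Rudin [R] and Rainer and Schindl [RS]. Here that comparison comes with a constant tending to zero, which yields complete expansions.

Sections 3 and 4 recover the marked version and the principal applications. Section 5 proves a new theorem on composition and inversion.

## 2. Proof of Theorem 1

Throughout, $K$ is a positive integer and $H^{<K}=\sum_{j<K}H_jz^j$.

**Lemma 2.** *There are numbers $\delta_K\to0$ such that*
$$W_{n_1}\cdots W_{n_k}\le\delta_K^{\,n}\,W_n$$
*whenever $n_1+\dots+n_k=n$ and $0\le n_i\le n-K$ for all $i$.*

*Proof.* We have $n/e\le(n!)^{1/n}\le n$. Hence, for $d\ge 0$ and $j=n-d\ge1$,
$$\frac{W_j^{1/j}}{W_n^{1/n}}\le\frac{en}{j}\,q^{-d/2}\le e(d+1)\,q^{-d/2}.$$
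Put $\delta_K=\sup_{d\ge K}e(d+1)q^{-d/2}$, which tends to $0$. Then $W_{n_i}\le(\delta_KW_n^{1/n})^{n_i}$, trivially so if $n_i=0$. Multiply over $i$. ∎

**Lemma 3.** *Suppose that $A_0=0$ and $|A_j|\le C^jW_j$ for all $j\ge1$. Let $F$ be a formal power series and $H=F'(A)$. Then, for $n\ge2K$,*
$$\big|[z^n]\big(F(A)-H^{<K}A\big)\big|\le(2C\delta_K)^n\,W_n\max_{1\le k\le n}|F_k|.$$

*Proof.* We have
$$[z^n]F(A)=\sum F_k\,A_{n_1}\cdots A_{n_k},$$
summed over the $2^{n-1}$ compositions $n=n_1+\dots+n_k$ into positive parts. Since $n\ge2K$, at most one part exceeds $n-K$. Choosing its position and its size $n-j$, we see that the terms having such a part sum to
$$\sum_{j<K}A_{n-j}\sum_{k\ge1}kF_k\,[z^j]A^{k-1}=[z^n]\,H^{<K}A.$$
By Lemma 2, every other term has absolute value at most $|F_k|\,C^n\delta_K^nW_n$. ∎

**Lemma 4.**

(i) *If $A\in\mathfrak G$ and $P$ is a polynomial, then $PA\in\mathfrak G$ and $Q(PA)=P(\xi)\,QA$.*

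(ii) *Let $B$ be a series. Suppose that $B^{(K)}\in\mathfrak G$ and $B_n-B^{(K)}_n=O(\varepsilon_K^nW_n)$ for each $K$, where $\varepsilon_K\to0$. Then $B\in\mathfrak G$, and $QB^{(K)}\to QB$ in the $z$-adic topology.*

*Proof.* (i) By linearity and iteration it suffices to take $P=z$. We have
$$\frac{(zA)_n}{W_n}=n\,\alpha^{-\beta(n-1)}\,\frac{A_{n-1}}{W_{n-1}}.$$
So the error in (1) remains $o(\alpha^{-rn})$, and the term $n^{\underline\ell}\alpha^{-mn}$ becomes $\alpha^{m+\beta}\,n^{\underline{\ell+1}}\,\alpha^{-(m+\beta)n}$. The corresponding monomial of $QA$ is multiplied by
$$\alpha^{m+\beta-\left(\binom{m+\beta}2-\binom m2\right)/\beta}z^\beta w=\xi.$$

(ii) Fix $r$. For all large $K$ we have $\varepsilon_K<\alpha^{-r}$, and then $B$ satisfies (1) with the polynomials of $B^{(K)}$. Thus $B\in\mathfrak G$, and $QB$ agrees with $QB^{(K)}$ through $z^r$ for all large $K$. ∎

**Proof of Theorem 1.** (a) By (1) and the analyticity of $F$, there is $C\ge1$ with $|A_j|\le C^jW_j$ and $|F_j|\le C^j$ for all $j\ge1$. Let $H=F'(A)$. By Lemmas 3 and 4(i), we may apply Lemma 4(ii) with
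$$B=F(A),\qquad B^{(K)}=H^{<K}A,\qquad\varepsilon_K=2C^2\delta_K.$$
Hence $F(A)\in\mathfrak G$ and
$$Q\big(F(A)\big)=\lim_{K\to\infty}H^{<K}(\xi)\,QA=H(\xi)\,QA.$$

(b) Apply (a) to $A-A_0$ and $F(x)=(A_0+x)^2$. This gives $A^2\in\mathfrak G$ and $Q(A^2)=2A(\xi)\,QA$ for every $A\in\mathfrak G$. Now use $4AB=(A+B)^2-(A-B)^2$. ∎

## 3. Marking variables

Section 2 holds word for word with coefficients in any commutative unital normed real algebra $\mathbb K$. Here "$F$ is analytic" means that $F\in\mathbb K[[x]]$ and $|F_k|\le C^k$ for some $C$ and all $k\ge1$. Completeness is not needed, since every sum we estimated is finite.

Let $u$ be a finite tuple of marking variables. Take $\mathbb K=\mathbb R[u]/(u)^N$, normed by the sum of the absolute values of the coefficients. A function $F(x;u)$ analytic at the origin is analytic over $\mathbb K$ in the above sense. Since $N$ is arbitrary, both rules of Theorem 1 hold coefficientwise in $u$, and $A$, $B$ and $F$ may all depend on $u$.

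This gives the marked rules of [DN, Propositions 3.18–3.20]. Their power rule is the case $F(x)=(A_0+x)^s$, applied to $A-A_0$, where $s\in\mathbb Z$ and $A_0$ is invertible if $s<0$.

The definition of the marked ring in [DN] also requires the transfer to lie in $\mathbb R[u,w]((z))$. The two rules visibly preserve this property when the $A_n$, $B_n$ and $F_k$ are polynomials in $u$. Such a proviso is implicit in [DN], and it cannot be dropped, as $F=x/(1-u)$ shows.

## 4. Digraphs and 2-SAT

Let $\alpha=2$, and write $\mathfrak G_\beta$, $Q_\beta$, $\xi_\beta$ to display $\beta$. Let $\Delta$ divide the coefficient of $z^n$ by $2^{\binom n2}$. Let $\Phi^{\beta,\gamma}$ multiply the coefficient of $z^m$ by $2^{(1/\beta-1/\gamma)\binom m2}$. Two facts are immediate from (1).

- If $A\in\mathfrak G_\beta$ and $\gamma\ge1$ is an integer, then $\Delta^{\beta-\gamma}A\in\mathfrak G_\gamma$, with the same polynomials $p_m$. Thus $Q_\gamma\Delta^{\beta-\gamma}A=\Phi^{\beta,\gamma}Q_\beta A$.
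- If $n!A_n=O\big(C^n2^{\gamma\binom n2}\big)$ with $\gamma<\beta$, then $A\in\mathfrak G_\beta$ and $Q_\beta A=0$.

Let $G=\sum2^{\binom n2}z^n/n!$ and $D=\Delta^{-1}G$, so that $Q_1G=Q_2D=1$. Let $\mathsf{CG}$, $\mathsf{IT}$, $\mathsf{SCD}$ and $\mathsf{CSCC}$ be the exponential generating functions of labelled connected graphs, irreducible tournaments, strongly connected digraphs, and contradictory strongly connected implication digraphs. Let $\mathsf{SAT}=\sum s_nz^n/(2^{n^2}n!)$, where $s_n$ counts the satisfiable 2-CNF formulae on $n$ variables.

We use the same exact identities as [DN]:
$$\mathsf{CG}=\log G,\qquad\mathsf{IT}=1-1/G,\qquad\mathsf{SCD}=-\log\Delta^{-1}(1/G),$$
$$\mathsf{SAT}=G\cdot\Delta^2e^{-\mathsf{SCD}/2},\qquad\mathsf{CSCC}=\tfrac12\mathsf{SCD}(2z)+\log\Delta^{-2}\big(D(z)/G(2z)\big).$$
See [HP], [M] and [PD, Corollary 3.5] for the first three, and [DPR, Theorems 4.6 and 4.8] for the last two.

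**Corollary 5** ([DN, Theorems 4.2, 4.5, 4.9, 5.1 and 5.4]). *The following transfers exist and are given by*
$$Q_1\mathsf{CG}=1-\mathsf{IT}(\xi_1),\qquad Q_1\mathsf{IT}=\big(1-\mathsf{IT}(\xi_1)\big)^2,$$
$$Q_2\mathsf{SCD}=e^{\mathsf{SCD}(\xi_2)}\,\Phi^{1,2}\Big[\big(1-\mathsf{IT}(\xi_1)\big)^2\Big],\qquad Q_1\mathsf{SAT}=\mathsf{SAT}(\xi_1)\big(1-\mathsf{IT}(\xi_1)\big),$$
$$Q_4\mathsf{CSCC}=e^{\mathsf{SCD}(2\xi_4)/2-\mathsf{CSCC}(\xi_4)}\,\Phi^{2,4}\big[1-\mathsf{IT}(2\xi_2)\big].$$

*Proof.* For $X\in\mathfrak G$ with $X_0=1$, Theorem 1 gives $Q\log X=QX/X(\xi)$ and $Q(1/X)=-QX/X(\xi)^2$. Together with the first fact above, this proves the first three formulae.

Next, $e^{-\mathsf{SCD}/2}\in\mathfrak G_2$, so $Y=\Delta^2e^{-\mathsf{SCD}/2}$ satisfies $n!Y_n=O(C^n)$. Hence $Q_1Y=0$, and $Q_1(GY)=Y(\xi_1)=\mathsf{SAT}(\xi_1)/G(\xi_1)$.

Finally, the second fact gives $Q_4\big(\mathsf{SCD}(2z)\big)=0$ and $Q_2\big(1/G(2z)\big)=0$. Hence $Q_2\big(D(z)/G(2z)\big)=1/G(2\xi_2)$. Apply $\Delta^{-2}$ and then the logarithm rule. ∎

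## 5. Composition and inversion

Dovgal and Nurligareev [DN, Section 6] ask whether their method extends to the composition of two graphically divergent series, or to Lagrange inversion, with 2-connected graphs as an intended application. Bender and Richmond [BR] obtained coefficient expansions for inverses of rapidly divergent series. Borinsky [Bo] proved closure and a chain rule in the factorial case, for inner series $z+O(z^2)$. Under the same normalisation, Lemma 2 gives the graphic analogue.

**Theorem 6.** *Let $F,A\in\mathfrak G$ with $A=z+O(z^2)$. Then $F\circ A$ and the compositional inverse of $A$ belong to $\mathfrak G$. With $\tilde w=wA(\xi)/\xi$,*
$$Q(F\circ A)=F'\big(A(\xi)\big)\,QA+e^{\tilde w-w}\,(QF)(z,\tilde w).\tag{2}$$

The formula makes sense because $\tilde w-w\in z\,\mathbb R[w][[z]]$.

*Proof.* Let $T_h$ multiply the $n$th coefficient of a series by $\binom nh$. It preserves $\mathfrak G$ and multiplies each $p_m(n)$ by $\binom nh$. The identity $e^w\sum_\ell p_{m,\ell}w^\ell=\sum_np_m(n)w^n/n!$ therefore gives
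$$Q\,T_hF=e^{-w}\,\frac{w^h}{h!}\,\partial_w^h\big(e^wQF\big)=\frac{w^h}{h!}(1+\partial_w)^h\,QF.\tag{3}$$

Write $A=z(1+U)$ and $H=F'(A)$. Since $W_{j+1}\le q^jW_j$, there is $C\ge\max(1,|F_1|)$ with $|A_{j+1}|,|F_{j+1}|\le C^jW_j$ for all $j\ge1$. Also $W_n\le W_{n+1}$ for large $n$.

*Composition.* We have
$$[z^{n+1}]F(A)=\sum F_{n_0+1}\,A_{n_1+1}\cdots A_{n_k+1},$$
summed over the $2^n$ compositions $(n_1+1,\dots,n_k+1)$ of $n+1$, with $n_0=k-1$. Note that $n_0+n_1+\dots+n_k=n$. By Lemma 2 and $A_1=1$, the terms with all $n_i\le n-K$ contribute at most $C(2C\delta_K)^nW_n$ in absolute value.

For $n\ge2K$, every other term has exactly one index $i$ with $n_i=n-j$ for some $j<K$. The terms with $i\ge1$ sum to $[z^{n+1}]H^{<K}A$, as in Lemma 3. By the binomial theorem, those with $i=0$ sum to
$$\sum_{j<K}F_{n+1-j}\,[z^j](1+U)^{n+1-j}=[z^{n+1}]\sum_{h<K}(U^h)^{<K}\,T_hF.$$
Lemma 4 and (3) now give $F(A)\in\mathfrak G$ and
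$$Q\big(F(A)\big)=H(\xi)\,QA+\sum_{h\ge0}\frac{\big(wU(\xi)\big)^h}{h!}\,(1+\partial_w)^hQF.$$
For a polynomial $f$, Taylor's formula gives $\sum_ht^h(1+\partial_w)^hf/h!=e^tf(w+t)$. Apply this to each coefficient of $QF$ and substitute $t=wU(\xi)=\tilde w-w$. This proves (2).

*Inversion.* Let $V$ be the inverse of $A$. Lagrange's formula says that
$$V_{n+1}=[z^n]f(U),\qquad f(x)=\frac{(1+x)^{-n-1}}{n+1}.$$
For $k\le n$ we have $|f_k|\le\binom{n+k}k\le4^n$. Lemma 3, applied to $f$ and $U$, gives for $n\ge2K$
$$\Big|V_{n+1}+\sum_{j<K}A_{n+1-j}\,[z^j](1+U)^{-n-2}\Big|\le(8C\delta_K)^nW_n.$$
For fixed $j$, the factor $[z^j](1+U)^{-n-2}$ is a polynomial in $n$. So the sum is the coefficient of $z^{n+1}$ in a finite linear combination, independent of $n$, of the series $z^jT_hA\in\mathfrak G$. By Lemma 4(ii), $V\in\mathfrak G$. ∎

**Corollary 7.** *Let $\alpha=2$ and $\beta=1$, so that $\xi=2zw$. Let $B$ be the exponential generating function of labelled 2-connected graphs, including the single edge, and let $V$ be the compositional inverse of $A=z\,\mathsf{CG}'$. Then $B\in\mathfrak G$ and*
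$$QB=\frac{\exp\big(V(2zw)/(2z)-w\big)}{G\big(V(2zw)\big)}=1-2z(w+w^2)+O(z^2).$$

*Proof.* The class $\mathfrak G$ is closed under differentiation, since $(F')_n/W_n=q^nF_{n+1}/W_{n+1}$. So $\mathsf{CG}'$ and $A$ lie in $\mathfrak G$. The block equation $B'(A)=\log\mathsf{CG}'$ [HP, Section 1.3] integrates to
$$B\circ A=\mathsf{CG}-A+A\log\mathsf{CG}'.$$
Hence $B\circ A\in\mathfrak G$, and $B=(B\circ A)\circ V\in\mathfrak G$.

Since $A(\xi)\,Q\log\mathsf{CG}'=\xi\,Q(\mathsf{CG}')=QA$, the transfer of the right-hand side is $Q\,\mathsf{CG}+B'(A(\xi))\,QA$. Comparing with (2) gives
$$e^{\tilde w-w}(QB)(z,\tilde w)=Q\,\mathsf{CG}=1/G(\xi).$$
Now substitute $V(2zw)/(2z)$ for $w$. The first terms follow from $V=z-z^2+O(z^3)$. ∎
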